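# A Short Proof for Frequency Bounds in One-Clock Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequency of a run of a timed automaton is the share of its time spent in accepting locations. Bertrand, Bouyer, Brihaye and Stainer showed that, with one clock, one can compute the infimum and the supremum of the frequencies and decide whether they are reached, Zeno runs included. We give a short self-contained proof. It rests on a finite graph that represents the time spent in accepting locations exactly, so that a single perturbation argument decides whether a bound is reached. The algorithm works in NLOGSPACE for unary constants and in polynomial time for binary constants. We also show that an NLOGSPACE bound for binary constants would give the same bound for shortest paths with binary weights.

## 1 Introduction

Timed automata [1] model real-time systems by adding clocks to a finite automaton. Their region graph answers qualitative questions, but forgets how long a run stays in each location. Quantitative questions need a finer tool, and the usual one is the corner-point abstraction, which Bouyer, Brinksma and Larsen [3] used to optimize long-run ratios of costs to rewards.

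Bertrand, Bouyer, Brihaye and Stainer [2] introduced the *frequency* of a run. Their main result [2, Theorem 1] states that, for a one-clock automaton, the infimum and the supremum of the frequencies can be computed, and that one can decide whether some run reaches them, all in NLOGSPACE. Stainer [10] later studied how to extend the computation to several clocks. David et al. [5] gave a polynomial algorithm for the optimal cost-time ratio in one-clock priced timed automata.

The delicate part of the theorem is to decide whether a Zeno run reaches a bound. Such a run has finite duration, so no approximation error is negligible, and corner-point runs only approximate real ones. The proof in [2], which is the only one we know, encloses each run between two corner-point runs, called its contraction and its dilatation. It then determines, case by case, when the enclosure is tight.

In this paper we avoid that analysis by means of two observations.

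1. Cut a run whenever the clock is reset or meets a constant. Within a piece, the accepting delays and the other delays can be rescaled independently. Runs thus become paths in a finite graph, with a free choice, at each step, of a point in an open face of a triangle.
2. A linear function with an extremum on an open face is constant on it. Hence an optimal Zeno run uses only steps at which the choice is irrelevant, and finding one is a graph search.

Several ingredients are borrowed. Rounding to corners comes from [3], and cutting only at the constants of the automaton from [7]. The separation of Zeno from non-Zeno runs and the use of summable errors are as in [2]. Subtracting $\lambda$ times the duration is the classical treatment of ratio cycles [8], and repeating a cycle in ever longer blocks is standard for mean-payoff objectives [4].

The complexity bound needs a comment. Theorem 1 of [2] names no encoding for the constants, and its proof uses an abstraction whose size is proportional to the largest constant. We prove the NLOGSPACE bound in the corresponding sense, that is, for unary constants. For binary constants, Remark 1 of [2] suggests the coarser regions of [7]. These make the graph small, but leave its weights large. In that encoding we prove polynomial time for the theorem, and NLOGSPACE for its applications to emptiness and universality. We do not prove NLOGSPACE for the theorem itself with binary constants. Proposition 1 shows that this would put shortest paths with binary weights in NLOGSPACE, whereas the best bound we know for that problem is $\mathsf{AC}^1$ (see [9]).

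## 2 Definitions and preliminaries

A *one-clock timed automaton* $\mathcal A=(L,L_0,F,\Sigma,\{x\},E)$ has finite sets of locations $L$, of letters $\Sigma$ and of edges $E$. The locations in $L_0$ are initial. We call the locations in $F$ *black* and the others *white*. An edge goes from one location to another, carries a letter and a guard, and may reset $x$. A guard is a conjunction of constraints $x\sim c$, with $c\in\mathbb N$ and ${\sim}\in\{<,\le,=,\ge,>\}$.

A *move* from a state $(\ell,v)$ waits for a delay $\tau>0$ and then fires an edge from $\ell$ whose guard holds at $v+\tau$. The clock becomes $0$ if the edge resets it, and $v+\tau$ otherwise. A *run* is an infinite sequence of moves from a state in $L_0\times\{0\}$. It is *Zeno* if its duration, the sum of its delays, is finite.

**Definition 1.** Let $\rho$ be a run that fires its edges at dates $t_0<t_1<\cdots$, and let $B(t)$ be the time it spends in black locations up to date $t$. Its *frequency* is
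$$\mathrm{freq}(\rho)=\limsup_{n\to\infty} B(t_n)/t_n .$$

The frequency of a Zeno run is thus its total black time divided by its duration. We write $\mathcal F$, $\mathcal F_{nZ}$ and $\mathcal F_Z$ for the sets of frequencies of all runs, of non-Zeno runs and of Zeno runs.

A function is *computed in NLOGSPACE* if a nondeterministic logspace machine has an accepting computation on every input, and all its accepting computations output the correct value. We use the theorem that NLOGSPACE is closed under complement [6, 11]. It allows such a machine to call NLOGSPACE tests as subroutines and to act on either answer.

## 3 Frequency bounds in one-clock timed automata

We fix $\mathcal A$, and let $M$ be its largest constant ($0$ if there is none). We first define a finite graph, then show that it represents the runs of $\mathcal A$, and finally read the bounds from it.

### 3.1 The slice graph

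The *marks* are $0$, the constants of $\mathcal A$, and all integers above $M$. For a mark $c$, let $c^+$ be the next one. Each guard has a constant truth value on $(c,c^+)$, and also on $(M,\infty)$.

**Definition 2.** Let $c$ be a mark. The firing of an edge is *inner* if it happens with $x\in(c,c^+)$ and does not reset $x$. A *slice* from $(\ell,c)$ is an execution from that state, with a positive delay before each edge, of one of three forms:

- (a) finitely many inner firings, then a resetting edge fired with $x\in(c,c^+)$;
- (b) finitely many inner firings, a delay up to $x=c^+$, and at that instant one edge or none;
- (c) infinitely many inner firings.

Let $h=c^+-c$. The duration of the slice is less than $h$ in case (a), equal to $h$ in case (b), and at most $h$ in case (c).

The *profile* of the slice is the triple $(p_{\mathsf b},p_{\mathsf w},p_{\mathsf s})$ made of its black time, its white time, and its *slack* $p_{\mathsf s}=h-p_{\mathsf b}-p_{\mathsf w}$. Its *support* is the set $S\subseteq\{\mathsf b,\mathsf w,\mathsf s\}$ of nonzero coordinates.

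A slice from a mark $c\ge M$ fires all its edges with $x>M$. These marks therefore all have the same slices, up to a shift of the clock, and we identify them with $M$.

**Definition 3.** The *slice graph* $G$ has as vertices a sink $\bot$ and the pairs $(\ell,c)$, where $\ell\in L$ and $c\le M$ is a mark. The vertices in $L_0\times\{0\}$ are initial. The *height* of a vertex is $h(\ell,c)=c^+-c$, with $h(\bot)=1$.

There is an arc $u\xrightarrow{S}u'$ if some slice from $u$ with support $S$ ends in $u'$, where slices of form (c) end in $\bot$. The arc is *active* if some such slice fires an edge. There is also a loop $\bot\xrightarrow{\{\mathsf s\}}\bot$, which we declare active.

All heights lie between $1$ and $M+1$. A *profile of an arc* $u\xrightarrow{S}u'$ is any triple of nonnegative reals with sum $h(u)$ and support exactly $S$. A *schedule* is an infinite path from an initial vertex that takes active arcs infinitely often, together with a profile of the arc at each step.

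### 3.2 From $\mathcal A$ to $G$, and back

**Lemma 1 (Rescaling).** *Cutting a run into slices gives a schedule, provided the loop on $\bot$ is repeated after a slice of form (c). Every schedule arises in this way.*

*Proof.* Suppose a run has been cut up to a state $(\ell,c)$, and consider the next firing that is not inner. If it is a reset below $c^+$, the next slice has form (a). If it happens at or after $c^+$, the next slice has form (b), and may end in the middle of a delay. If there is no such firing, the slice has form (c). A delay crosses only finitely many marks. So the slices exhaust the run, and active arcs occur infinitely often.

Conversely, let $p$ be a profile of an arc $(\ell,c)\xrightarrow{S}u'$. Take a slice witnessing the arc, with an edge if the arc is active, and let $q$ be its profile. Multiply its black delays, if any, by $p_{\mathsf b}/q_{\mathsf b}$, and its white delays, if any, by $p_{\mathsf w}/q_{\mathsf w}$.

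Since $p$ and $q$ have the same support, all delays remain positive. The duration remains less than $c^+-c$ if $\mathsf s\in S$, and equal to it otherwise. So an edge fired in $(c,c^+)$ is still fired there, and an edge fired at $c^+$ is still fired at $c^+$. We obtain a slice with the same edges, the same end, and profile $p$.

Given a schedule, concatenate such slices. Each begins with a positive delay, and together they fire infinitely many edges, so they form a run. ∎

From now on we describe runs by their schedules.

A *corner* of an arc $u\xrightarrow{S}u'$ is a triple that puts all of $h(u)$ on one coordinate in $S$. The profiles of the arc are exactly the convex combinations of its corners in which all coefficients are positive. In particular, every corner is a limit of profiles.

A *corner path* is a finite path with a corner chosen at each step. A *cycle* is a closed path, not necessarily simple. A path is *small* if it has at most $N$ arcs, where $N$ is the number of vertices of $G$.

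A path carrying profiles or corners has a black time $B=\sum p_{\mathsf b}$ and a duration $T=\sum(p_{\mathsf b}+p_{\mathsf w})$. When $T$ is finite, its *$\lambda$-excess* is $B-\lambda T$. If also $T>0$, its *ratio* is $B/T$, and the excess has the sign of $B/T-\lambda$. If $T=0$, the path has no ratio and its excess is $0$.

**Lemma 2 (Shortening).** *Let $U$ be a set of vertices in which every small corner cycle has nonnegative $\lambda$-excess. Let $\pi$ be a finite path in $U$ carrying profiles. Then some small corner path has the same ends as $\pi$, uses only arcs of $\pi$, and has $\lambda$-excess at most that of $\pi$.*

*Proof.* Replace each profile by a corner of least excess. By linearity, the excess does not increase. Then erase simple cycles until none is left. Each erased cycle is small, so again the excess does not increase. ∎

The same proof applies with the sign of the excess reversed. This gives the upper-bound version of every lower-bound argument below.

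### 3.3 Bounds on the frequencies of runs in $\mathcal A$

**Theorem 1.** *Given a one-clock timed automaton, one can decide whether $\mathcal F$ is empty and, if it is not, compute $\inf\mathcal F$ and $\sup\mathcal F$ and decide whether each is reached. This can be done in NLOGSPACE for unary constants, and in polynomial time for binary constants. The same holds for $\mathcal F_{nZ}$ and $\mathcal F_Z$.*

The theorem follows from three lemmas, one for non-Zeno runs and two for Zeno runs.

A vertex other than $\bot$ is *recurrent* if it is reachable from an initial vertex and lies on a cycle containing an active arc. Let $R_{nZ}$ be the finite set of ratios of small corner cycles whose vertices are all recurrent.

**Lemma 3 (Non-Zeno case).** *Every lower or upper bound of $R_{nZ}$ is one of $\mathcal F_{nZ}$, and $R_{nZ}\subseteq\mathcal F_{nZ}$.*

*Proof.* Let $\lambda$ be a lower bound of $R_{nZ}$. A non-Zeno run avoids $\bot$. From some step on, it stays among the vertices that it visits infinitely often, and these are recurrent. There are finitely many small corner paths, and slices have bounded duration. So by Lemma 2, $B(t)-\lambda t$ is bounded from below, and the frequency is at least $\lambda$. Upper bounds are symmetric.

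Now let $r\in R_{nZ}$ be the ratio of a corner cycle $\gamma$ at a recurrent vertex $u$. Take a path $\alpha$ from an initial vertex to $u$, and a cycle $\delta$ at $u$ containing an active arc. Follow the path
$$\alpha\;\gamma\,\delta\;\gamma^2\delta\;\gamma^3\delta\cdots .$$
If step $i$ lies in a copy of $\gamma$, choose a profile within $2^{-i}$ of its corner. Elsewhere choose any profile. This gives a schedule.

The cycle $\gamma$ has $r$-excess $0$ and duration at least $1$, and the errors $2^{-i}$ are summable. Hence, at every date $t$ in the block $\gamma^k\delta$,
$$|B(t)-rt|=O(k)\qquad\text{and}\qquad t\ge k(k-1)/2-O(1).$$
The run is therefore non-Zeno, and $B(t)/t$ tends to $r$. ∎

An arc is *loose* if its support contains $\mathsf s$. A loose arc is active, since it comes from a slice of form (a) or (c), or is the loop on $\bot$. A vertex is *terminal* if an infinite path of loose arcs starts from it. It is *useful* if it lies on a path from an initial vertex to a terminal one. Let $R_Z$ be the finite set of ratios of

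- small corner paths from an initial vertex to a terminal one, and
- small corner cycles whose vertices are all useful.

**Lemma 4 (Zeno case).** *Every lower or upper bound of $R_Z$ is one of $\mathcal F_Z$, and $R_Z$ is contained in the closure of $\mathcal F_Z$.*

*Proof.* A step on an arc that is not loose lasts at least one time unit. So a Zeno run eventually takes only loose arcs. All its vertices are therefore useful, and all its sufficiently long prefixes end in terminal vertices. If $\lambda$ is a lower bound of $R_Z$, Lemma 2 shows that these prefixes have nonnegative $\lambda$-excess. In the limit, the frequency is at least $\lambda$. Upper bounds are symmetric.

Now let $\pi$ be any corner path of positive duration from an initial vertex to a terminal one. Extend it by an infinite path of loose arcs, each with its slack corner, which has duration $0$. At step $i$, choose a profile within $\varepsilon2^{-i}$ of the corner. This gives a Zeno run whose black time and duration are within $O(\varepsilon)$ of those of $\pi$. So the ratio of $\pi$ lies in the closure of $\mathcal F_Z$.

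Finally, a corner cycle $\gamma$ of positive duration at a useful vertex can be inserted in such paths $\alpha\gamma^k\beta$. Their ratios tend to that of $\gamma$. ∎

It remains to decide whether a Zeno run reaches a bound. An arc is *$\lambda$-flat* if all its corners have the same $\lambda$-excess. All its profiles then have that excess too. If the arc is also loose, this common value is $0$, the excess of the slack corner.

**Lemma 5 (Reaching a Zeno bound).** *Suppose that $\mathcal F_Z\neq\emptyset$, and let $\lambda$ be its infimum or its supremum. Then $\lambda\in\mathcal F_Z$ if and only if the following holds:*

> $(\ast)$ *Some small corner path of $\lambda$-flat arcs, with $\lambda$-excess $0$, leads from an initial vertex to the start of an infinite path of loose $\lambda$-flat arcs.*

*Proof.* Assume $(\ast)$. Choose any profiles on the small path, and profiles with summable durations on the infinite one. This gives a Zeno run of excess $0$, hence of frequency $\lambda$.

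Conversely, suppose that a Zeno run has frequency $\lambda=\inf\mathcal F_Z$; the supremum is symmetric. The run has excess $0$. Suppose that one of its steps uses an arc that is not flat. The profile at this step gives positive weight to every corner, so some corner has strictly smaller excess. Move the profile halfway towards that corner. Its support is unchanged, so Lemma 1 gives a Zeno run of negative excess. Its frequency is below $\lambda$, a contradiction.

Thus all arcs of the run are flat. Take a prefix after which all arcs are loose. The remaining steps have excess $0$, so the prefix does too. By Lemma 4, $\lambda=\min R_Z$. Lemma 2, applied to the useful vertices, then replaces the prefix by a small corner path of flat arcs with the same ends and excess at most $0$. This path leads from an initial vertex to a terminal one, so its excess is also at least $0$. ∎

*Proof of Theorem 1.* By Lemma 3, $\mathcal F_{nZ}$ has the same infimum and supremum as $R_{nZ}$, and reaches both. By Lemma 4, $\mathcal F_Z$ has the same infimum and supremum as $R_Z$, and $(\ast)$ tells whether it reaches them. Each of the two sets of frequencies is empty exactly when its set of ratios is, since every real number bounds the empty set. The answers for $\mathcal F=\mathcal F_{nZ}\cup\mathcal F_Z$ follow.

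We turn to the complexity for unary constants. The graph $G$ has polynomially many vertices, and its arcs and active arcs can be recognized in NLOGSPACE. Indeed, inner firings use the non-resetting edges whose guards hold on $(c,c^+)$. Any finite path of such edges can be fired inside $(c,c^+)$, leaving time to finish as in (a) or (b). Any infinite path of them can be fired with total duration $c^+-c$, and also with a smaller one. So it suffices to guess the edges one at a time, as a lasso in case (c), and to remember the colours of the locations in which time elapses.

Being recurrent, terminal or useful is then a matter of reachability in $G$. So is the existence of the infinite path in $(\ast)$.

The black time and the duration of a small corner path are integers at most $D=N(M+1)$. Given $0\le p\le q\le D$ with $q>0$, we can thus guess such a path arc by arc, keeping its length, $B$ and $T$ in logarithmic space, and test whether $qB=pT$. This puts the tests $p/q\in R_{nZ}$ and $p/q\in R_Z$, where we also require $T>0$, in NLOGSPACE. It does the same for $(\ast)$ with $\lambda=p/q$.

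We run through all these fractions, keep the least and the greatest member of each set, and test $(\ast)$ for those of $R_Z$. Binary constants are handled by a standard shortest-path computation, given in the appendix. ∎

**Example 1.** Consider this variant of an automaton from [2]. Location $\ell_0$ is initial, $\ell_0$ and $\ell_2$ are black, and $\ell_1$ is white. The edges $\ell_0\to\ell_1$ and $\ell_1\to\ell_2$ have guard $x=1$, a loop on $\ell_2$ has guard $x<1$, and all three reset $x$. Every schedule follows the path
$$(\ell_0,0)\xrightarrow{\{\mathsf b\}}(\ell_1,0)\xrightarrow{\{\mathsf w\}}(\ell_2,0)\xrightarrow{\{\mathsf b,\mathsf s\}}(\ell_2,0)\xrightarrow{\{\mathsf b,\mathsf s\}}\cdots$$
Here $R_{nZ}=\{1\}$, $\min R_Z=\frac12$ and $\max R_Z=1$. The supremum $1$ is reached by a non-Zeno run. The infimum $\frac12$ is not reached, because the loop is not $\frac12$-flat.

**Remark 1.** Lemma 1 takes the place of the contraction, the dilatation and the three transfer lemmas of [2]. Rounding to corners needs no induction, because different slices are independent. Lemma 5 replaces the case analysis of finite and infinite fragments between resets. The authors of [2] also describe $\mathcal F_{nZ}$ as a finite union of intervals. The theorem does not need this description, and we do not reprove it.

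## 4 Emptiness and universality problems

A timed word is an infinite sequence of letters with positive, strictly increasing dates. It is *accepted with positive frequency* if some run of positive frequency reads it. An automaton is *deterministic* if it has one initial location and at most one edge is enabled for each state, delay and letter. We recover the upper bounds of [2, Theorems 2 and 3] in either encoding.

**Corollary 1.** *Under positive-frequency acceptance, emptiness of one-clock timed automata and universality of deterministic ones are in NLOGSPACE, even for binary constants. This holds over all timed words, over non-Zeno words and over Zeno words.*

*Proof.* Let $0=c_0<\dots<c_m=M$ be the marks up to $M$. Replace each constant $c_i$ by $i$. This gives, in logarithmic space, an automaton $\mathcal A'$ with unary constants.

Consider the map on clock values that sends $c_i$ to $i$, is affine between consecutive marks, and has slope $1$ beyond $M$. It induces a bijection between the runs of $\mathcal A$ and those of $\mathcal A'$, which multiplies every delay by a factor in $[\frac1{M+1},1]$. This bijection preserves Zenoness, and it preserves whether the frequency is $0$. Theorem 1 applied to $\mathcal A'$ thus decides, in each class, whether $\mathcal A$ has a run of positive frequency and whether it has a run of frequency $0$. The first test decides emptiness.

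A deterministic automaton is universal over a class if and only if it reads every finite timed word and has no run of frequency $0$ in that class. Reading fails exactly when some reachable state has a delay and a letter with no enabled edge. This is a reachability question in the region graph of $\mathcal A'$, which has polynomial size. ∎

The bounds themselves do depend on the values of the constants. The next statement, proved in the appendix, explains why Theorem 1 distinguishes the two encodings.

**Proposition 1.** *Consider the problem of deciding whether the distance between two vertices of a directed graph with positive binary weights is at most a given positive integer. It reduces in logarithmic space to each of the following questions on one-clock automata with binary constants: is $\inf\mathcal F\le\frac12$, and is $\inf\mathcal F$ reached?*

## 5 Conclusion

The slice graph records exactly how a one-clock automaton can divide its time between accepting and other locations. The bounds on the frequencies are ratios of small paths in this graph, and a Zeno run can reach a bound only along flat arcs. The proof uses the single clock in Lemma 1, where rescaling a slice leaves its final state unchanged. We leave open whether Theorem 1 holds in NLOGSPACE for binary constants.

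## Technical appendix

This appendix contains the two remaining arguments about binary constants.

### Proofs for Section 3.3

*Polynomial time in Theorem 1.* The graph $G$ still has polynomial size, and is built as before. Let $R$ be $R_{nZ}$ or $R_Z$, and let $\lambda$ be rational. In any subgraph, $N$ rounds of the Bellman–Ford recurrence give the least $\lambda$-excess of a small corner path between two given vertices. We can therefore test in polynomial time whether $R$ has an element below $\lambda$. Taking $\lambda=2$ tests whether $R$ is empty.

The elements of $R$ are fractions in $[0,1]$ with denominators at most $D$. As in [8], $O(\log D)$ bisection steps locate $\min R$ in an interval of length less than $1/(2D^2)$. It is the only such fraction in this interval, and continued fractions recover it in polynomial time.

For $\lambda=\min R_Z$, every small corner path from an initial vertex to a terminal one has nonnegative excess. To test $(\ast)$, we restrict $G$ to its flat arcs and compute the least excess of a small corner path from an initial vertex to the start of an infinite loose path. Condition $(\ast)$ holds exactly when this value is $0$. Maxima are symmetric. ∎

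### Proofs for Section 4

*Proof of Proposition 1.* Let $d$ be the distance from $s$ to $t\ne s$, and let $K$ be the given bound. Add an arc from $s$ to $t$ of weight $K+1$, and delete the arcs leaving $t$. This makes $d$ finite without changing whether $d\le K$.

Take the vertices as locations, with $s$ initial, $t$ white, and all others black. An arc of weight $w$ becomes a resetting edge with guard $x=w$. Add a resetting edge from $t$ to $s$ with guard $x=K$.

Every run is an infinite sequence of rounds, each with black time at least $d$ and white time $K$. Its frequency is thus at least $d/(d+K)$, and repeating a shortest path gives exactly this value. Hence $\inf\mathcal F\le\frac12$ if and only if $d\le K$.

For the second question, take the disjoint union with the automaton of Example 1, whose infimum $\frac12$ is not reached. The infimum of the union is reached if and only if $d/(d+K)\le\frac12$, that is, if and only if $d\le K$. ∎
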